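\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Completeness of left-invariant Lorentzian metrics]
{Completeness of left-invariant Lorentzian metrics on solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On the $ax+b$ group of a real hyperbolic space every left-invariant
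Lorentzian metric is geodesically incomplete. We study which other Lie groups
have this property. We prove that there are no others among metabelian groups,
and we list all of them in dimension at most five, where two new
one-parameter families appear.

In arbitrary dimension, we prove that the Iwasawa group of a symmetric space of
noncompact type has a complete left-invariant Lorentzian metric if and only if
its rank is at least two, and that no Damek--Ricci group has one. The second
fact is a special case of a necessary and sufficient condition for extensions
of two-step nilpotent groups by their dilations.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A left-invariant Lorentzian metric on a connected Lie group $G$ of dimension
$n\ge2$ is determined by a quadratic form $H$ of signature $(n-1,1)$ on the dual
$\g^*$ of its Lie algebra. Its geodesic flow reduces to the Euler equation
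\begin{equation}\label{euler}
\dot f=\{H,f\},\qquad f\in C^\infty(\g^*),
\end{equation}
where the elements of $\g$ are viewed as linear functions on $\g^*$ and
$\{X,Y\}=[X,Y]$ for $X,Y\in\g$. The metric is geodesically complete exactly when
the flow \eqref{euler} is complete, and lightlike geodesics correspond to
solutions with $H=0$, see \cite{A,AP,GL}.

All such metrics are complete when $G$ is compact \cite{M} or two-step nilpotent
\cite{G1}. Elshafei, Ferreira, S\'anchez and Zeghib \cite{EFSZ} explained these
two results by a growth condition on the adjoint representation. On most other
groups completeness depends on the metric. In dimension three this dependence
was analyzed by Guediri and Lafontaine \cite{GL}, Bromberg and Medina \cite{BM},
and Chaib, Ferreira and Zeghib \cite{CFZ,CF}.

At the opposite extreme are the Lie algebras
\begin{equation}\label{rn}
\fr_n=\R p\ltimes\R^{n-1},\qquad [p,x]=x\ \text{ for all }x\in\R^{n-1},
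\end{equation}
of the groups of translations and dilations of $\R^{n-1}$. Nomizu \cite{N} proved
that their left-invariant Lorentzian metrics have constant curvature, and none
of these metrics is complete \cite{G2,VS}. We will call a Lie algebra of
dimension at least two \emph{obstructed} if the flow \eqref{euler} is incomplete
for every Lorentzian form $H$. This paper deals with the problem of determining
the obstructed Lie algebras. To our knowledge the algebras $\fr_n$ are the only
examples in the literature, and the answer is known only up to dimension three.

For $\beta\ge0$ and $k\ge0$ denote by $\fs_{\beta,k}$ the Lie algebra with basis
$p$, $x$, $y$, $z$, $w_1,\dots,w_k$ and nonzero brackets
\begin{equation}\label{sbk}
\begin{gathered}
{}[p,x]=\tfrac12x-\beta y,\qquad [p,y]=\beta x+\tfrac12y,\qquad [x,y]=z,\\
[p,z]=z,\qquad [p,w_i]=w_i.
\end{gathered}
\end{equation}
The groups corresponding to $\fs_{\beta,0}$ act simply transitively on the
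complex hyperbolic plane. We prove the following.

\smallskip
{\em 1. A metabelian Lie algebra of dimension $n$ is obstructed if and only if
it is isomorphic to $\fr_n$.

2. The obstructed Lie algebras of dimension at most five are
$\fr_2,\dots,\fr_5$, $\fs_{\beta,0}$ and $\fs_{\beta,1}$, where $\beta\ge0$.

3. Let $V\oplus Z$ be a Lie algebra with $Z$ central, $[V,V]\subset Z$, and $V$,
$Z$ nonzero. Its extension by the derivation which equals $\frac12$ on $V$ and
$1$ on $Z$ is obstructed if and only if the form $\lambda([\cdot,\cdot])$ is
nondegenerate on $V$ for some $\lambda\in Z^*$.

4. The Iwasawa algebra of a symmetric space of noncompact type is obstructed if
and only if the space has rank one.}
\smallskip

In each of the obstructed cases every metric has an incomplete lightlike
geodesic. The third statement applies to all Damek--Ricci groups \cite{DR}.
These examples are negatively or nonpositively curved in the Riemannian sense,
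but curvature is not the source of the obstruction. We show that an extension
of a nilpotent algebra by a derivation with positive real eigenvalues, which
always has a negatively curved metric \cite{H}, is not obstructed when the
smallest eigenvalue is simple and the algebra has dimension at least three.
We do not obtain a classification in all dimensions. Remark \ref{open}
describes what is left open.

Complete metrics are constructed in Sections \ref{2} and \ref{3}. The use of a
timelike Killing field goes back to Romero and S\'anchez \cite{RS}, and the use
of Casimir functions to confine the Euler flow appears in \cite{GL,BM}. These
two methods do not reach the groups in which we are most interested. There we
control one coordinate by a monotonicity property or a Riccati inequality, and
then estimate the others in turn. Incompleteness is proved in Section \ref{4}.
As in \cite{KY,BM}, we do this mainly by finding invariant rays of the Euler
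field. The four statements above are derived in Section \ref{5}.

\section{Completeness from first integrals and from expanding elements}\label{2}
All Lie algebras are real and finite dimensional. Denote the quadratic vector
field \eqref{euler} by $E_H$. If $\xi(t)$ is an integral curve, then so is
$-\xi(-t)$. Hence $E_H$ is complete provided that every integral curve defined
on a finite interval $[0,T)$ is bounded. For an ideal $\fb$ of $\g$ the subspace
$\fb^\perp=(\g/\fb)^*$ is invariant, and $E_H$ restricts on it to the Euler field
of $H|_{\fb^\perp}$.

We start with a well known construction, cf. \cite{RS}.

\begin{lemma}\label{elliptic}
An obstructed Lie algebra is solvable and has trivial center.
\end{lemma}
\begin{proof}
Otherwise there is $e\ne0$ such that the group $\exp(\R\ad e)$ is relatively
compact. Indeed, one can take a central element, or a nonzero element of the
compact part of a Cartan decomposition of a Levi factor. By averaging we get a
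positive definite form $R\in S^2\g$ with $\{e,R\}=0$. For large $M$ the form
$H=R-Me^2$ is Lorentzian, and $R$ is a proper first integral of $E_H$.
\end{proof}

Recall that $\xi\in\g^*$ is regular if its coadjoint orbit has maximal dimension.
The regular elements form a dense Zariski open set. We say that $\g$ is
\emph{conical} if for every regular $\xi$ there is $X\in\g$ such that
\begin{equation}\label{conical}
\xi\circ\ad X=\xi.
\end{equation}
Equivalently, every regular $\xi$ vanishes on its stabilizer $\g_\xi$.

\begin{proposition}\label{thin}
An obstructed Lie algebra is conical.
\end{proposition}
\begin{proof}
Assume that $\xi_0$ is regular and is not tangent to its orbit $\mathcal O$.
Choose a complement $\mathfrak l$ to $\g_{\xi_0}$ in $\g$ and an affine subspace
$\Sigma\ni\xi_0$ complementary to $\R\xi_0\oplus T_{\xi_0}\mathcal O$. The map
\[
\mathfrak l\times\R\times\Sigma\to\g^*,\qquad
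(X,t,\sigma)\mapsto e^t\,\sigma\circ\Ad(\exp X)
\]
is a local diffeomorphism at $(0,0,\xi_0)$. The slices on which $(t,\sigma)$ is
constant lie in orbits, and they are open in these orbits because $\xi_0$ is
regular. Thus $C=e^t$ is a positive local Casimir function, homogeneous of degree
one. Extend it by homogeneity to an open cone $U\ni\xi_0$ with
$U\cap(-U)=\emptyset$, and then to $-U$ as an even function.

Fix a Euclidean norm with $|\xi_0|=1$ and set
$H(\xi)=|\xi|^2-(1+\eta)(\xi\cdot\xi_0)^2$. For small $\eta>0$ this form is
Lorentzian, and the closed cone $U_1=\{H\le\eta|\xi|^2\}$ is contained in
$U\cup(-U)\cup\{0\}$. On $U_1\setminus\{0\}$ the ratio $C(\xi)/|\xi|$ lies
between two positive constants. An integral curve of energy $h$ stays in $U_1$
as long as $|\xi|^2>|h|/\eta$, and during that time $C$ is constant. Therefore
all integral curves are bounded.
\end{proof}

\begin{lemma}\label{weights}
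Let $\g$ be conical and let $\m\ne0$ be an ideal such that the operators
$\ad X|_\m$, $X\in\g$, commute. Then one of these operators has all its
eigenvalues equal to $1$. If they span a space of dimension at most one, then it
is the space of scalars.
\end{lemma}
\begin{proof}
Choose a regular $\xi$ whose restriction to $\m$ has a nonzero component in each
generalized weight space of $\m^*\otimes\mathbb C$. If $X$ satisfies
\eqref{conical}, then it fixes each component, so all weights take the value $1$
on $X$. If the operators are multiples of a single operator $D$, then
\eqref{conical} shows that the eigenvectors of the transpose of $D$ are dense in
$\m^*$. Hence $D$ is a nonzero scalar.
\end{proof}

The next theorem applies to conical algebras as well.

\begin{theorem}\label{expanding}
Let $\m\ne0$ be an ideal of $\g$ of codimension $r\ge2$ which contains
$[\g,\g]$. Assume that, for some $p_1\in\g$, all eigenvalues of $\ad p_1|_\m$ have
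positive real parts. Then $\g$ is not obstructed.
\end{theorem}
\begin{proof}
The operator $\ad p_1$ maps $\g$ to $\m$ and is invertible on $\m$. So its kernel
$\fa$ is a subalgebra complementary to $\m$, and $\fa\cong\g/\m$ is abelian.
Extend $p_1$ to a basis $p_1,\dots,p_r$ of $\fa$. By Lyapunov's theorem there is a
positive definite form $R\in S^2\m$ such that $\{p_1,R\}$ is positive definite on
$\m^*$. The closed convex cone
\[
K=\{X\in\fa\mid\{X,R\}\ge0\}
\]
contains $p_1$ in its interior. Set $c_1=M$, $c_2=\dots=c_{r-1}=1$, $c_r=-1$, where
$M>0$, and consider the Lorentzian form
\[
H=\tfrac12\sum_{i=1}^rc_ip_i^2+R.
\]
Along an integral curve $\xi(t)$ define
$P(t)=\sum_ic_i\,p_i(\xi(t))\,p_i\in\fa$. Then
\[
\dot p_i=-\{p_i,R\},\qquad \dot R=\{P(t),R\},\qquad
-\dot P=\sum_ic_i\,\{p_i,R\}(\xi(t))\,p_i.
\]
There is a constant $C$ such that $|\{p_i,R\}|\le C\{p_1,R\}$ for all $i$.
Therefore we can fix $M$ so large that $-\dot P\in K$ along every integral curve.
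It follows that $P(0)-P(t)\in K$ for $t\ge0$, and so
\[
\dot R\le\{P(0),R\}\le C'R,
\]
where $C'$ depends on the initial condition. Thus $R$ is bounded on every finite
interval $[0,T)$. The same is then true for $\dot p_i$ and $p_i$.
\end{proof}

\section{Completeness on one-dimensional extensions of nilpotent algebras}\label{3}
Here $\g=\R p\ltimes\n$, where $\n$ is nilpotent, and $D=\ad p|_\n$. Theorem
\ref{expanding} gives nothing for the ideal $\n$. In the metrics below the
coordinate $p$ satisfies a Riccati inequality, and another coordinate grows fast
enough to prevent it from tending to $+\infty$.

\begin{lemma}\label{riccati}
Let $p$ and $u$ be $C^1$ functions on a finite interval $[0,T)$ such that
$u(0)\ne0$ and
\[
\dot u=\mu pu,\qquad \dot p\le\tfrac\gamma2p^2+c-\delta u^2,
\]
where $2\mu\ge\gamma>0$, $c\ge0$ and $\delta>0$. Then $p$ is bounded above.
\end{lemma}
\begin{proof}
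Choose $t_0<T$ with $(T-t_0)(\frac\gamma2+c)<1$. After time $t_0$ the function
$p$ cannot pass from $0$ to $1$. So we may assume that $p>0$ on $[t_0,T)$. Set
$s(t)=\int_{t_0}^tp$ and $u_0=u(t_0)\ne0$. Then $u=u_0e^{\mu s}$ and
\[
\frac{d}{dt}\big(p^2e^{-\gamma s}\big)
=2pe^{-\gamma s}\big(\dot p-\tfrac\gamma2p^2\big)
\le2\dot s\,\big(ce^{-\gamma s}-\delta u_0^2\big).
\]
Integration gives $p^2e^{-\gamma s}\le p(t_0)^2+2c/\gamma-2\delta u_0^2s$. This
bounds first $s$ and then $p$.
\end{proof}

\begin{theorem}\label{heintze}
Assume that $\dim\n\ge2$, that all eigenvalues of $D$ are real and positive, and
that the smallest one has algebraic multiplicity one. Then $\g$ is not
obstructed.
\end{theorem}
\begin{proof}
Let $\alpha$ be the smallest eigenvalue and $x$ a corresponding eigenvector. The
sum $\m$ of the other generalized eigenspaces contains $[\n,\n]$, so it is an
ideal of $\g$. Let $y\in\m$ be an eigenvector for the smallest eigenvalue
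$\alpha'$ of $D|_\m$, and set $\gamma=\alpha+\alpha'$. Since $\alpha'>\gamma/2$,
Lyapunov's theorem gives a positive definite $R\in S^2\m$ and $\delta>0$ such that
$\{p,R\}\ge(\gamma+\delta)R$. Fix $k>0$ with
\[
|y|\le k\sqrt R,\qquad|\{y,x\}|\le k\sqrt R,\qquad|\{R,x\}|\le kR,
\]
and set $K=k^2+k$. Choose $\epsilon>0$ so that
\begin{equation}\label{eps}
\epsilon K(\gamma/\delta+1)\le\alpha,\qquad\epsilon K/\delta\le\tfrac12.
\end{equation}
We will show that the Lorentzian form $H=\frac12p^2+R+\epsilon xy$ is complete.
Consider an integral curve on a finite interval $[0,T)$. The letter $C$ will
denote constants which may depend on this curve. We have
\begin{align}
\dot p&=-\{p,R\}-\gamma\epsilon xy\le\tfrac\gamma2p^2-\delta R-\gamma H,
\label{pdot}\\
\dot x&=\alpha px+\{R,x\}+\epsilon x\{y,x\}.\label{xdot}
\end{align}
The inequality $\epsilon|xy|\le\frac12R+\frac12\epsilon^2k^2x^2$ implies
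\begin{equation}\label{energy}
R+p^2\le2|H|+\epsilon^2k^2x^2.
\end{equation}
So it suffices to bound $x$.

1. We first show that $p$ is bounded above. If the curve lies in $\m^\perp$, then
$p^2=2H$. Otherwise choose a flag of ideals
$0=\m_0\subset\m_1\subset\dots\subset\m$ of $\g$ with one-dimensional quotients,
which exists because $D$ has real eigenvalues. Let $j$ be minimal such that the
curve does not lie in $\m_j^\perp$, and let $u\in\m_j\setminus\m_{j-1}$. As
$[\n,\m_j]\subset\m_{j-1}$, along the curve we have $u\ne0$ and $\dot u=\mu pu$
with $\mu\ge\alpha'$. Since $u^2\le CR$, the claim follows from \eqref{pdot} and
Lemma \ref{riccati}.

2. Set $q=1+\sup p-p$. Then $q\ge1$, and \eqref{pdot} gives
$\delta R\le\dot q+\gamma q^2+C$. Hence
\begin{equation}\label{sqrtR}
\sqrt R\le\frac Rq+q\le\frac{\dot q}{\delta q}
+\Big(\frac\gamma\delta+1\Big)q+C.
\end{equation}

3. Set $f=\frac12\log(1+x^2)$. By \eqref{energy}, both $\sqrt R$ and $|p|$ are at
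most $\epsilon k|x|+C$. Therefore
\[
\frac{\alpha px^2}{1+x^2}\le\alpha p+C,\qquad
\frac{|x\{R,x\}|}{1+x^2}\le\epsilon k^2\sqrt R+C.
\]
Using \eqref{xdot}, and then \eqref{sqrtR} and \eqref{eps}, we obtain
\[
\dot f\le-\alpha q+\epsilon K\sqrt R+C
\le\frac{\epsilon K}{\delta}\,\frac{\dot q}{q}+C.
\]
Thus $f\le\frac12\log q+C$. On the other hand $q\le Ce^f$ by \eqref{energy}. It
follows that $f$ is bounded.
\end{proof}

For the Heisenberg algebra we will also need derivations with a negative
eigenvalue or a Jordan block.

\begin{proposition}\label{realheis}
Let $\g$ have basis $p,x,y,z,w_1,\dots,w_k$ and nonzero brackets
\[
[p,x]=(1-b)x+\sigma y,\quad[p,y]=by,\quad[x,y]=z,\quad[p,z]=z,\quad[p,w_i]=w_i,
\]
where $b\ge\frac12$ and $b+\sigma>\frac12$. Then $\g$ is not obstructed.
\end{proposition}
\begin{proof}
Take $H=\frac12(p^2+y^2+z^2+\sum_iw_i^2)+xy$. The Euler equations are
\begin{gather*}
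\dot z=pz,\qquad\dot w_i=pw_i,\qquad\dot y=(bp+z)y,\\
\dot p=\tfrac12p^2-H-\big(b+\sigma-\tfrac12\big)y^2
-\tfrac12\Big(z^2+\sum_iw_i^2\Big),\\
\dot x=p\big((1-b)x+\sigma y\big)-(x+y)z.
\end{gather*}
Consider a solution on a finite interval $[0,T)$. If one of $z,w_1,\dots,w_k$ is
nonzero, apply Lemma \ref{riccati} to it with $\mu=\gamma=1$. If they all vanish
and $y\ne0$, apply the lemma to $u=y$ with $\mu=b$ and $\gamma=1$. In the
remaining case $p^2=2H$. So $p$ is always bounded above.

The first three equations now bound $z$, $w_i$ and $y$, in this order. The fourth
one shows that $p$ is bounded below. The last one is linear in $x$ with bounded
coefficients.
\end{proof}

\section{Incompleteness on extensions of Heisenberg algebras}\label{4}
We say that $\g$ is \emph{null obstructed} if for every Lorentzian $H$ the field
$E_H$ has an incomplete integral curve in the cone $H=0$. A nonzero $\xi$ with
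$E_H(\xi)=\kappa\xi$, $\kappa\ne0$, will be called an \emph{idempotent}. It gives
the incomplete integral curve $\xi/(1-\kappa t)$, on which $H=0$ since $H$ is a
first integral.

Let $\g=\R p\ltimes\n$. Denote by $\nu\in\g^*$ the covector with $p(\nu)=1$ and
$\nu|_\n=0$, and by $H_p$ the derivative of $H$ in the direction $\nu$.

\begin{lemma}\label{idem}
Assume that $H(\xi)=0$, $H_p(\xi)\ne0$, and that $E_H(\xi)-\kappa\xi$ vanishes on
$\n$ for some $\kappa\ne0$. Then $\xi$ is an idempotent.
\end{lemma}
\begin{proof}
The vector $E_H(\xi)-\kappa\xi$ is a multiple of $\nu$. It is annihilated by
$d_\xi H$, while $\nu$ is not.
\end{proof}

For completeness we include a proof of the known result on the algebras
\eqref{rn}.

\begin{lemma}[\cite{G2,VS}]\label{hyp}
The algebra $\fr_n$ is null obstructed.
\end{lemma}
\begin{proof}
Choose a plane containing $\nu$ on which $H$ is indefinite, and a null vector
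$\xi\notin\R\nu$ in it. Then $H_p(\xi)\ne0$. Since $\dot x=H_px$ for all
$x\in\R^{n-1}$, Lemma \ref{idem} applies with $\kappa=H_p(\xi)$.
\end{proof}

Let $J=\left(\begin{smallmatrix}0&I_m\\-I_m&0\end{smallmatrix}\right)$ and
$A=\frac12I-\beta J$, where $m\ge1$ and $\beta\ge0$. Denote by $\fh_{m,\beta}$ the
Lie algebra with basis $p,\zeta_1,\dots,\zeta_{2m},z$ and nonzero brackets
\[
[\zeta_i,\zeta_j]=J_{ij}z,\qquad[p,\zeta_i]=\sum_jA_{ij}\zeta_j,\qquad[p,z]=z.
\]
In particular $\fh_{1,\beta}=\fs_{\beta,0}$. Writing $\zeta$ for the column of the
$\zeta_i$, we get the Euler equations
\begin{equation}\label{heiseq}
\dot z=H_pz,\qquad\dot\zeta=H_pA\zeta-zJH_\zeta,\qquad
\dot p=-H_\zeta\cdot A\zeta-zH_z.
\end{equation}
Set $N=\frac12J-\beta I$. By Lemma \ref{idem}, a point $(p,\zeta,1)$ is an
idempotent as soon as
\begin{equation}\label{system}
H=0,\qquad H_p=\tau,\qquad H_\zeta=\tau N\zeta\qquad\text{for some }\tau\ne0.
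\end{equation}
Indeed, $-JN=I-A$, so these equations give $\dot z=\tau z$ and
$\dot\zeta=\tau\zeta$.

\begin{lemma}\label{ivt}
Let $H$ be a Lorentzian form which is positive semidefinite on the hyperplane
$z=0$ and satisfies $H(\nu)>0$. Then \eqref{system} has a solution.
\end{lemma}
\begin{proof}
For $u=(p,\zeta)$ write
\[
h(u)=H(u,1)=\tfrac12u\cdot Su+l\cdot u+h(0).
\]
The matrix $S$ is positive semidefinite and its entry $S_{pp}$ is positive. As $H$
is Lorentzian, $h$ takes negative values and $\dim\ker S\le1$. Moreover
$l\cdot v\ne0$ for every nonzero $v\in\ker S$. Note also that $N$ is invertible
and $\zeta\cdot N\zeta\le0$.

For $\tau>0$ consider the linear system
\begin{equation}\label{linear}
Su+l=\tau(1,N\zeta).
\end{equation}
A solution of its homogeneous part satisfies
$u\cdot Su=\tau\zeta\cdot N\zeta\le0$. Hence $Su=0$, then $\zeta=0$, and then $p=0$.
So \eqref{linear} has a unique solution $u(\tau)$, which depends continuously on
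$\tau$. We must show that $h(u(\tau))$ changes sign.

1. Let $\tau\to\infty$. The last $2m$ equations in \eqref{linear} give
$\zeta=O((|p|+1)/\tau)$. The first one then gives $p=\tau/S_{pp}+O(1)$, and
$\zeta=O(1)$. Thus $h(u(\tau))\to+\infty$.

2. Let $\tau\to0$. For $v=(v_p,v_\zeta)$ and $u_*=(p_*,\zeta_*)$ set
\[
B(v)=\tfrac12v\cdot Sv-v_\zeta\cdot Nv_\zeta,\qquad
\varphi(v)=v_p+N\zeta_*\cdot v_\zeta.
\]
The form $B$ is positive semidefinite. We claim that $u_*$ can be chosen so that
$h(u_*)<0$ and $\varphi$ vanishes on $\ker B$. This is clear if $\ker B=0$.
Otherwise $\ker B=\ker S=\R v^0$, where $v^0_\zeta\cdot Nv^0_\zeta=0$, and
$v^0_\zeta\ne0$ because $S_{pp}>0$. Choose $u_*$ with $\varphi(v^0)=0$. Adding a
multiple of $v^0$ to $u_*$ preserves this condition, and can be used to make
$h(u_*)$ negative since $l\cdot v^0\ne0$.

With this choice $\varphi-B$ is bounded above by a constant $C$. Let
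$v=u(\tau)-u_*$ and $\tau\le1$. Taylor's formula at $u(\tau)$ and \eqref{linear}
give
\begin{align*}
h(u(\tau))&=h(u_*)+\tau\varphi(v)+\tau\,v_\zeta\cdot Nv_\zeta-\tfrac12v\cdot Sv\\
&\le h(u_*)+\tau\big(\varphi(v)-B(v)\big)\le h(u_*)+C\tau.
\end{align*}
This is negative for small $\tau$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{heis}
The algebras $\fh_{m,0}$, $m\ge1$, and $\fh_{1,\beta}$, $\beta>0$, are null
obstructed.
\end{theorem}
\begin{proof}
Let $H$ be Lorentzian and let $W$ be the hyperplane $z=0$. The form $H|_W$ is
either positive semidefinite or Lorentzian. We distinguish five cases.

Case 1: $H|_W$ is positive semidefinite and $H(\nu)>0$. Apply Lemma \ref{ivt}.

Case 2: $H|_W$ is positive semidefinite and $H(\nu)=0$. Then $\nu$ is orthogonal
to $W$, so $H_p=cz$ with $c\ne0$. Thus $\dot z=cz^2$, and every null solution with
$z\ne0$ is incomplete.

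Case 3: $H|_W$ is Lorentzian and $\beta=0$. The hyperplane $W$ is the dual of
$\fh_{m,0}/\R z\cong\fr_{2m+1}$, and we apply Lemma \ref{hyp}.

Case 4: $H|_W$ is Lorentzian, $m=1$, $\beta>0$, and $H(\nu)\ne0$. The rays in one
half of the null cone form a two-sphere, which meets $W$ in a circle. The rays
with $z\ge0$ form a closed disc. It is invariant under the flow on the Euclidean
unit sphere of the tangential part of $E_H$. By Brouwer's theorem this flow has a
fixed point in the disc. So $E_H(\xi)=\kappa\xi$ for some null $\xi\ne0$, and it
remains to exclude $\kappa=0$.

Suppose that $E_H(\xi)=0$. If $z\ne0$, the equations \eqref{heiseq} give in turn
$H_p=0$, $H_\zeta=0$ and $H_z=0$, which is impossible. If $z=0$, then $\zeta\ne0$
since $\nu$ is not null. Now \eqref{heiseq} gives $H_p=0$ and
$H_\zeta\cdot A\zeta=0$, while $H(\xi)=0$ gives $H_\zeta\cdot\zeta=0$. The vectors
$\zeta$ and $A\zeta$ span $\R^2$, so $H_\zeta=0$. This contradicts the
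nondegeneracy of $H|_W$.

Case 5: $H|_W$ is Lorentzian, $m=1$, $\beta>0$, and $H(\nu)=0$. Write
$\zeta=(x,y)$. Then $H=p\ell+Q(x,y,z)$, where the linear form $\ell(x,y,z)$ is not
a multiple of $z$. An inner automorphism from the nilradical removes the $z$-term
of $\ell$. Rotations and dilations of the $(x,y)$-plane extend to automorphisms
fixing $p$. So we may assume that
\[
H=py+Q(x,y,z).
\]
Since $H$ is Lorentzian, $Q(x,0,z)$ is positive definite. At $z=1$ we therefore
have $Q_x=ax+by+c$ with $a>0$. The last two equations in \eqref{system} say that
$\tau=y$ and
\[
(a+\beta y)x=\tfrac12y^2-by-c,\qquad p+Q_y=-y\big(\tfrac12x+\beta y\big).
\]
They determine $x$ and $p$ as continuous functions of $y\ge0$, with
$x=y/(2\beta)+O(1)$ as $y\to\infty$. Along this curve
\[
H=-y^2\big(\tfrac12x+\beta y\big)-yQ_y+Q
=-\Big(\beta+\frac1{4\beta}\Big)y^3+O(y^2).
\]
At $y=0$ we have $H=Q(x,0,1)>0$. Hence $H$ vanishes for some $y>0$, and
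\eqref{system} has a solution.
\end{proof}

\section{Classification of obstructed Lie algebras}\label{5}
\subsection{Metabelian algebras}

\begin{theorem}\label{metab}
Let $\g$ be a Lie algebra of dimension $n\ge2$ such that $[\g,\g]$ is abelian.
Then $\g$ is obstructed if and only if $\g\cong\fr_n$.
\end{theorem}
\begin{proof}
One implication is Lemma \ref{hyp}. Let $\g$ be obstructed and set $\m=[\g,\g]$.
Then $\m\ne0$ by Lemma \ref{elliptic}, and the operators $\ad X|_\m$ commute. By
Proposition \ref{thin} and Lemma \ref{weights}, one of them has all its
eigenvalues equal to $1$. Theorem \ref{expanding} implies that $\m$ has
codimension one. By the second part of Lemma \ref{weights}, $\g$ acts on $\m$ by
scalars.
\end{proof}

\subsection{Two-step extensions and symmetric spaces}
A subspace of a Lorentzian vector space which contains a timelike vector is
Lorentzian. This has the following consequence.

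\begin{lemma}\label{cover}
Assume that for every $\xi$ in a dense subset of $\g^*$ there is an ideal
$\fb\subset\ker\xi$ such that $\g/\fb$ is null obstructed. Then $\g$ is null
obstructed.
\end{lemma}
\begin{proof}
Given $H$, choose such a $\xi$ with $H(\xi)<0$ and restrict $E_H$ to $\fb^\perp$.
\end{proof}

Let $\n=V\oplus Z$, where $V$ and $Z$ are nonzero, $Z$ is central and
$[V,V]\subset Z$. For $\lambda\in Z^*$ denote by $\omega_\lambda$ the skew form
$\lambda([\cdot,\cdot])$ on $V$.

\begin{theorem}\label{twostep}
Let $\g=\R p\ltimes\n$, where $\ad p$ equals $\frac12$ on $V$ and $1$ on $Z$. If
$\omega_\lambda$ is nondegenerate for some $\lambda\in Z^*$, then $\g$ is null
obstructed. Otherwise $\g$ is not obstructed.
\end{theorem}
\begin{proof}
If one of the forms $\omega_\lambda$ is nondegenerate, then this is true for
$\lambda=\xi|_Z$ and all $\xi$ in a dense open subset of $\g^*$. For such $\xi$ the
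quotient of $\g$ by the ideal $\ker\lambda\subset Z$ is isomorphic to $\fh_{m,0}$,
where $2m=\dim V$. The first statement follows from Theorem \ref{heis} and Lemma
\ref{cover}.

Now assume that all $\omega_\lambda$ are degenerate. Choose $\lambda\ne0$ which is
the restriction of a regular element, and a nonzero $v\in\ker\omega_\lambda$. The
regular elements are dense among all extensions of $\lambda$ to $\g$. So one of
them, $\xi$, satisfies $\xi(v)\ne0$. Choose $z\in Z$ with
$\lambda(z)=-\frac12\xi(v)$. Then
\[
\xi([\n,v+z])=0,\qquad\xi([p,v+z])=0,\qquad\xi(v+z)=\tfrac12\xi(v)\ne0.
\]
Hence $\g$ is not conical, and we apply Proposition \ref{thin}.
\end{proof}

\begin{corollary}\label{iwasawa}
Every left-invariant Lorentzian metric on a Damek--Ricci group has an incomplete
lightlike geodesic. The Iwasawa group $AN$ of a symmetric space of noncompact type
has a complete left-invariant Lorentzian metric if and only if $\dim A\ge2$.
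\end{corollary}
\begin{proof}
A Damek--Ricci algebra has the form in Theorem \ref{twostep} with $\n$ of
Heisenberg type \cite{DR}. In that case $\omega_\lambda$ is nondegenerate for all
$\lambda\ne0$. The Iwasawa algebra of a rank one space is either $\fr_n$ or a
Damek--Ricci algebra. In higher rank apply Theorem \ref{expanding} to the Lie
algebra of $N$ and an element of the open positive Weyl chamber.
\end{proof}

\subsection{Algebras of dimension at most five}

\begin{theorem}\label{five}
A Lie algebra $\g$ with $2\le\dim\g\le5$ is obstructed if and only if it is
isomorphic to one of
\[
\fr_2,\ \fr_3,\ \fr_4,\ \fr_5,\qquad\fs_{\beta,0},\ \fs_{\beta,1}\quad(\beta\ge0).
\]
All these algebras are null obstructed.
\end{theorem}
\begin{proof}
Let $\xi\in\fs_{\beta,k}^*$ satisfy $\xi(z)\ne0$. The kernel of $\xi$ on the span of
$z,w_1,\dots,w_k$ is an ideal with quotient $\fh_{1,\beta}$. So $\fs_{\beta,k}$ is
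null obstructed for all $k$, by Theorem \ref{heis} and Lemma \ref{cover}. For
$\fr_n$ use Lemma \ref{hyp}.

Conversely, let $\g$ be obstructed. It is solvable, centerless and conical. In
view of Theorem \ref{metab} we may assume that $[\g,\g]$ is not abelian. Then the
nilradical $\n\supset[\g,\g]$ is a nonabelian proper ideal. So it is the
three-dimensional Heisenberg algebra, its direct sum with $\R$, or the
four-dimensional filiform algebra. Denote the center of $\n$ by $\fc$.

1. Let $\dim\n=3$ and $\dim\g=5$. An element of $\g$ which acts trivially on
$\n/\fc$ is ad-nilpotent, and hence lies in $\n$. Thus $\g/\n$ embeds in
$\mathfrak{gl}(\n/\fc)$ as a two-dimensional commutative subalgebra. Every such
subalgebra of $\mathfrak{gl}_2(\R)$ contains the identity. The corresponding
element of $\g$ has eigenvalues $1,1,2$ on $\n$. This contradicts Theorem
\ref{expanding}.

In the remaining cases $\g=\R p\ltimes\n$. Set $D=\ad p|_\n$.

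2. Let $\n$ be filiform. The centralizer $\m$ of $[\n,\n]$ in $\n$ is a
three-dimensional abelian ideal of $\g$. Fix $t\in\n\setminus\m$ and write
$Dt\equiv bt\pmod\m$. Here $b\ne0$, since otherwise $[\g,\g]\subset\m$. The
operator $T=\ad t|_\m$ is regular nilpotent and $[D|_\m,T]=bT$. Hence $\m$ has a
basis $e_1$, $e_2=Te_1$, $e_3=Te_2$ of eigenvectors of $D$, with eigenvalues $a$,
$a+b$, $a+2b$. The functions $e_3$ and $\Delta=e_2^2-2e_1e_3$ Poisson commute with
$\n$, and
\[
\{p,e_3\}=(a+2b)e_3,\qquad\{p,\Delta\}=2(a+b)\Delta.
\]
Take a regular $\xi$ at which $e_3\Delta\ne0$, and let $X\in sp+\n$, $s\in\R$,
satisfy \eqref{conical}. Then $\{X,F\}(\xi)=(\deg F)F(\xi)$ for every homogeneous
polynomial $F$. This gives $s(a+2b)=1$ and $s(a+b)=1$, which is impossible because
$b\ne0$.

3. Let $\n$ be the direct sum of the Heisenberg algebra and $\R^k$, where
$k\in\{0,1\}$. By Lemma \ref{weights} we can rescale $p$ so that $D|_\fc$ is the
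identity. The operator $\bar D$ induced on the plane $\n/\fc$ then has trace $1$.
If $1$ were an eigenvalue of $\bar D$, its image would be a line, and $[\g,\g]$
would be abelian. Therefore $\fc$ has a $D$-invariant complement $V$ in $\n$.

Suppose that $D|_V$ has real eigenvalues and is not a scalar. Then $\g$ has the
form in Proposition \ref{realheis}, with either $b>\frac12$, $\sigma=0$ or
$b=\frac12$, $\sigma=1$. This is a contradiction. So $D|_V$ is a scalar or has
nonreal eigenvalues. In a suitable basis $x,y$ of $V$, with $z=[x,y]$, the
brackets are those in \eqref{sbk}.
\end{proof}

\begin{remark}\label{open}
In any dimension an obstructed algebra is solvable, centerless and conical, and
it satisfies the hypotheses of neither Theorem \ref{expanding} nor Theorem
\ref{heintze}. These conditions are not sufficient, as the algebras with $b>1$ in
Proposition \ref{realheis} show. In dimension six and higher we do not know which
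of the algebras satisfying them are obstructed, outside the classes treated above.
We also do not know whether every obstructed group carries a left-invariant
Riemannian metric of negative curvature.
\end{remark}

\end{document}
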